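\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}\newcommand{\PP}{\mathbb P}
\newcommand{\XX}{\mathbb X}\newcommand{\YY}{\mathbb Y}
\newcommand{\Pa}{\mathcal P}\newcommand{\Qa}{\mathcal Q}\newcommand{\Ga}{\mathcal G}
\newcommand{\ow}{\overline w}
\DeclareMathOperator{\Ent}{Ent}\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}\DeclareMathOperator{\Tr}{Tr}

\title{On the spectral contraction rates of Sinkhorn semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Sinkhorn's algorithm converges exponentially, and asymptotically at least as fast as its linearization, in three situations. For a general cost it suffices that the doubly centered Gibbs kernel be square integrable. This contains the Lyapunov theorem of Akyildiz, Del Moral and Miguez and allows energy barriers, and the exponent $2$ cannot be lowered. For the quadratic cost, any positive exponent suffices when one marginal is log-concave, and no integrability condition is needed when both are. In these two cases the regularization parameter $t$ is arbitrary and the spectral gap is at least of the optimal order $t$. If one marginal is strongly log-concave and the other satisfies a Poincar\'e inequality, the gap is at least that of the corresponding Gaussian model.
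\end{abstract}
\maketitle

\section{Introduction}

\subsection{Entropic optimal transport}
Let $\mu$ and $\eta$ be probability measures on Polish spaces $\XX$ and $\YY$. Fix a Markov transition
\[
\Qa(x,dy)=e^{-w(x,y)}\eta(dy)\quad\text{with}\quad w\in L^1(\mu\otimes\eta),
\]
and put $\Pa_0(d(x,y))=\mu(dx)\Qa(x,dy)$. The Schr\"odinger bridge $\PP$ is the coupling of $\mu$ and $\eta$ that minimizes the relative entropy $\Ent(\,\cdot\,|\Pa_0)$. We split the cost as
\[
w(x,y)=\ow(x,y)+\phi_1(x)+\phi_0(y),
\]
where $\ow$ has integral zero in each variable separately. By \cite{csiszar} and \cite[Theorem 2.1]{nutz},
\[
\PP=p\;\mu\otimes\eta,\qquad p(x,y)=e^{-\ow(x,y)-\varphi(x)-\psi(y)},
\]
with integrable potentials $(\varphi,\psi)$, unique up to adding $(c,-c)$. We use one letter for both conditional distributions,
\[
P(x,dy)=p(x,y)\eta(dy),\qquad P(y,dx)=p(x,y)\mu(dx).
\]
The \emph{maximal correlation} $r\in[0,1]$ of $\PP$ is the norm of $P$ on centered square integrable functions. It is the same in both directions.

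\subsection{Background}
Sinkhorn's algorithm computes $\PP$ by fitting the two marginals in turn. For bounded costs it contracts Hilbert's projective metric \cite{fl}, and for matrices its local rate is governed by $r$ \cite{knight}. For the quadratic cost with regularization $t$ and compact supports, Chizat, Delalande and Va\v skevi\v cius \cite{cdv} obtained the rate $1-ct$ when one marginal is log-concave. They also showed that Gaussian marginals attain this order.

For unbounded costs, tail assumptions give convergence \cite{nw} and polynomial rates \cite{gn}. Exponential rates have been proved along two lines.

The first requires the tails to dominate the cost. Eckstein \cite{eckstein} treats tails of a strictly higher order than the cost. The Lyapunov theorem of Akyildiz, Del Moral and Miguez \cite[Theorems 2.3 and 4.8]{adm}, which is our starting point, reaches the critical order and gives weighted norm estimates. For standard Gaussian marginals and a Brownian reference its hypothesis requires $t>2$. It also excludes costs with energy barriers, a case left open in \cite[Section 2.4]{adm}.

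The second line uses curvature \cite{adm24,cdg,ccgt,dm}; see the survey \cite{dj}. The closest result is that of Chiarini, Conforti, Greco and Tamanini \cite{ccgt}. It holds for every $t$, given semiconcavity bounds on the iterates and a transport inequality. If one marginal is strongly log-concave and the other satisfies Talagrand's inequality, their rate is $1-ct^2$. It becomes $1-ct$ under an additional upper Hessian bound. We know of no earlier result covering all log-concave pairs, or a Gaussian marginal together with an arbitrary sub-Gaussian one.

\subsection{Contributions}
\begin{itemize}
\item \emph{General costs.} The single condition $e^{-\ow}\in L^2(\mu\otimes\eta)$ gives the conclusions of the Lyapunov theorem, with the rate $r$. No smaller exponent works, even for the quadratic cost on the line.
\item \emph{Log-concave marginals.} For the quadratic cost, one log-concave marginal lowers the exponent $2$ to any $\delta>0$, and two remove the condition. In both cases $1-r\ge c\min(t,1)$.
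\item \emph{Gaussian comparison.} Among pairs with a given strong convexity constant for one marginal and a given Poincar\'e constant for the other, Gaussians maximize $r$.
\end{itemize}
The main observation is that a double Sinkhorn step is a \emph{concave} map when the intermediate marginal is log-concave. The iterates then lie below those of the fixed Markov operator $P^2$, and no time-inhomogeneous analysis is needed.

Several ingredients come from earlier work. Pr\'ekopa's theorem was applied to the entropic dual functional in \cite{cdv}. The Brascamp--Lieb and Cram\'er--Rao inequalities were paired in \cite{cp} to bound Hessians of potentials. Our estimate of $r$ for two log-concave marginals is a discrete-time counterpart of two theorems. Kolesnikov \cite{kol} showed that the Hessian metric of a Brenier map between log-concave measures has nonnegative Bakry--\'Emery curvature. E.~Milman \cite{milman} showed that such curvature turns concentration into a spectral gap. The associated diffusions and their Markov chain approximations are studied in \cite{ckp}.

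\subsection{Outline of the article}
Section~\ref{s2} states the results. Section~\ref{s3} estimates $r$, and Section~\ref{s4} transfers these estimates to the nonlinear iteration. Section~\ref{s5} shows that the hypotheses are sharp. Two longer proofs are in the appendices.

\subsection{Some basic notation}
We write $m(f)=\int f\,dm$, $\|\cdot\|$ for $L^2$ norms, $(f\oplus g)(x,y)=f(x)+g(y)$ and $\gamma(f)=P(f^2)-(Pf)^2$. On $\RR^d$, $\Sigma_\mu$ is the covariance matrix of $\mu$, and $C_P(\mu)$ is the best constant in $\Var_\mu f\le C_P(\mu)\mu(|\nabla f|^2)$. A \emph{log-concave} measure has a density $e^{-V}$ with $V:\RR^d\to\RR\cup\{+\infty\}$ convex, and its state space is the interior of its support. Such a measure has a finite Poincar\'e constant \cite{bobkov}, and $V(y)\ge c|y|-C$. The positive constants $c,C$ may change from line to line.

\section{Statement of main results}\label{s2}

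\subsection{Sinkhorn bridges}
Put $(\mu_n,\phi_n^\star)=(\eta,\psi)$ for even $n$ and $(\mu,\varphi)$ for odd $n$. A function with index $n$ lives on the space of $\mu_n$. Starting from $\phi_0$, the Sinkhorn potentials and bridges are
\[
\phi_{n+1}=\log\int e^{-\ow-\phi_n}d\mu_n,\qquad \Pa_n=e^{-\ow-\phi_n\oplus\phi_{n+1}}\,\mu\otimes\eta .
\]
One marginal of $\Pa_n$ is $\mu_{n+1}$. The other is $\pi_n=h_n\mu_n$ with $h_n=e^{\phi_{n+2}-\phi_n}$, and $\Pa_{n+1}=h_n^{-1}\Pa_n$. As in \cite{adm,nutz}, Jensen's inequality gives $\phi_{n+1}\ge-\mu_n(\phi_n)$ and $\mu_n(\phi_{n+2})\le\mu_n(\phi_n)$. Hence all $\phi_n$ are integrable, and
\begin{equation}\label{lower}
\phi_n\ge-C,\qquad\phi_n^\star\ge-C\qquad(n\ge1).
\end{equation}
Set
\[
g_n=\phi_n-\phi_n^\star,\qquad\sigma_n^2=\Var_{\mu_n}(g_n),\qquad J_n=\Ent(\PP|\Pa_n),\qquad k_n=\Ent(\mu_n|\pi_n).
\]
Then $\Pa_n=e^{-g_n\oplus g_{n+1}}\PP$, and
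\begin{equation}\label{rec}
g_{n+1}=\log Pe^{-g_n},\qquad J_n=\mu_n(g_n)+\mu_{n+1}(g_{n+1}),\qquad J_n-J_{n+1}=k_n.
\end{equation}
Taking marginals in $\Ent(\Pa_{n+1}|\Pa_n)$ and $\Ent(\Pa_{n+1}|\Pa_{n+2})$ gives
\begin{equation}\label{dpi}
k_{n+2}\le\Ent(\pi_{n+1}|\mu_{n+1})\le k_n .
\end{equation}
The linearization of \eqref{rec} at $g=0$ is $-P$, so the natural goal is
\begin{equation}\label{goal}
r<1\qquad\text{and}\qquad\limsup_{n\to\infty}J_n^{1/n}\le r^2 .
\end{equation}

\subsection{Some stability theorems}
Let $\Theta(x)=\|e^{-\ow(x,\cdot)}\|$ on $\XX$ and $\Theta(y)=\|e^{-\ow(\cdot,y)}\|$ on $\YY$.

\begin{theo}\label{thA}
If $e^{-\ow}\in L^2(\mu\otimes\eta)$, then \eqref{goal} holds. Moreover, for every $\rho>r$ there is $C$ such that, for all large $n$,
\begin{equation}\label{pointwise}
|h_n-1|+|\log h_n|\le C\rho^n\,\Theta\qquad\mu_n\text{-a.e.}
\end{equation}
For no $q<2$ does $e^{-\ow}\in L^q(\mu\otimes\eta)$ imply exponential convergence.
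\end{theo}

The other results concern quadratic costs.

\medskip\noindent\textbf{Condition $\Ga_t$:} \emph{$\mu$ and $\eta$ are centered measures on $\RR^d$, $\ow(x,y)=-\langle x,y\rangle/t$ with $t>0$, and $\phi_0,\phi_1$ are square integrable.}\medskip

Centering is only a translation. When $\eta$ is log-concave and $\mu$ has four moments, the condition holds for $\Qa(x,dy)\propto e^{-|x-y|^2/2t}\eta(dy)$ and for $\Qa(x,dy)\propto e^{-|x-y|^2/2t}1_\YY(y)dy$. After a linear change of the variable $x$, it also holds for the linear Gaussian transitions of \cite{adm}.

\begin{theo}\label{thB}
Assume $\Ga_t$.
\begin{enumerate}
\item[(i)] Suppose that one marginal is log-concave and that $e^{\delta\langle x,y\rangle}\in L^1(\mu\otimes\eta)$ for some $\delta>0$. Then \eqref{goal} holds, and $(1-r^2)^{-1}\le C(1+1/t)$ with $C$ depending only on $(\mu,\eta)$.
\item[(ii)] Suppose that both marginals are log-concave. Then \eqref{goal} holds, and with a universal constant $C$,
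\begin{equation}\label{gap}
\frac1{1-r^2}\le C\Big(1+\frac1t\sqrt{C_P(\mu)\Tr\Sigma_\eta}\Big).
\end{equation}
Furthermore $\sigma_0,\sigma_1$ are finite, and for every $n\ge n_0:=\lceil648J_0\rceil$,
\begin{equation}\label{nonasym}
J_{n+1}\le(J_0+2\sigma_0+2\sigma_1)\;2^{-(1-r)(n-n_0)/7}.
\end{equation}
\end{enumerate}
\end{theo}

\begin{theo}\label{thC}
Assume $\Ga_t$. Suppose that $\eta=e^{-V}dy$ with $V-\beta|y|^2/2$ convex, $\beta>0$, and that $\mu$ has a density and $C_P(\mu)<\infty$. Then
\begin{equation}\label{gauss}
\frac r{1-r^2}\le\frac1t\sqrt{\frac{C_P(\mu)}\beta}.
\end{equation}
Equality holds when $\mu$ is Gaussian with covariance a multiple of $I$ and $\eta=\mathcal N(0,\beta^{-1}I)$.
\end{theo}

\subsection{Illustrations and comments}
\subsubsection*{The Lyapunov theorem}
In the notation of \cite{adm}, $\mu=\lambda_U$, $\eta=\nu_V$ and $w=W-V$. Put $W^V=\int Wd\eta$ and $W_U=\int Wd\mu$. The hypotheses of \cite[Theorem 4.8]{adm} imply that $W$, $\delta U-W^V$ and $\delta V-W_U$ are bounded below, and that
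\[
\mu(e^{\delta U+W^V})+\eta(e^{\delta V+W_U})<\infty .
\]
Therefore $e^{-\ow}\le Ce^{W^V\oplus W_U}\in L^2$, and $\Theta\le Ce^{W_U}\le C'e^{\delta V}$ on $\YY$. So \eqref{pointwise} gives the bounds
\[
|\log h_{2n}|\le C\rho^{2n}e^{\delta V},\qquad\int e^{\delta V}d|\pi_{2n}-\eta|\le C\rho^{2n}
\]
proved there, now for every $\rho>r$. The odd iterates are handled in the same way.

Theorem~\ref{thA} needs no local boundedness or compactness. Take the energy barrier $\Qa(x,dy)\propto|x-y|dy$ on $]0,1[$ from \cite[Section 2.4]{adm}, with any marginals having bounded densities. Then $e^{-\ow}$ is bounded, so the convergence is exponential.

\subsubsection*{Quadratic costs}
If $\eta$ is Gaussian, Theorem~\ref{thB}(i) applies to every sub-Gaussian $\mu$ and every $t$. Part (ii) applies, for instance, to two Laplace marginals, for which $e^{\delta\langle x,y\rangle}$ is never integrable. For the two reference transitions above, $J_0+\sigma_0+\sigma_1=O(1/t)$ as $t\to0$. Thus in case (ii), $O(t^{-1}\log\frac1{t\epsilon})$ iterations give $J_n\le\epsilon$.

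Talagrand's inequality implies a Poincar\'e inequality and sub-Gaussian tails. For marginals with densities, Theorems~\ref{thB}(i) and~\ref{thC} therefore improve the rate $1-ct^2$ of \cite{ccgt} quoted above to the exact Gaussian rate, asymptotically in $n$.

\subsubsection*{What is not proved}
The constants in Theorems~\ref{thA} and~\ref{thB}(i) are not explicit, and the weakly log-concave models of \cite{cdg,ccgt} are not all covered. The dependence of \eqref{gap} on $t$ is optimal, but its dependence on $d$ is probably not. By the recently announced proof of the Kannan--Lov\'asz--Simonovits conjecture \cite{bkl}, which we do not use elsewhere, \eqref{gap} is $O(1+\sqrt d/t)$ for isotropic marginals. We expect that $\Tr\Sigma_\eta$ can be replaced by $C_P(\eta)$. Theorem~\ref{thC} gives such a dimension-free bound when one marginal is strongly log-concave. We have not proved it in general.

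\section{Contraction of Markov operators}\label{s3}

Replacing $x$ by $x/t$, we may take $t=1$. In this section $\ow=-\langle x,y\rangle$ and $\eta=e^{-V}dy$ is log-concave. We extend the potentials to convex functions on $\RR^d$ by
\[
\varphi(x)=\log\int e^{\langle x,y\rangle-\psi(y)}\eta(dy),\qquad\psi(y)=\log\int e^{\langle x,y\rangle-\varphi(x)}\mu(dx).
\]

\subsection{Gradient estimates}
Being convex and finite $\eta$-a.e., $\psi$ is finite, hence smooth, on $\YY$. Its gradient and Hessian are the mean and covariance of $P(y,\cdot)$. Let $g$ be square integrable for every $P(y,\cdot)$. Then $Pg$ is smooth and $\nabla Pg(y)=\Cov_{P(y,\cdot)}(x,g)$. The Cauchy--Schwarz inequality gives the Cram\'er--Rao bound
\begin{equation}\label{CR}
\langle\xi,\nabla Pg\rangle^2\le\gamma(g)\,\langle\xi,\nabla^2\psi\,\xi\rangle\qquad(\xi\in\RR^d).
\end{equation}
For a smooth $\Psi$ with positive definite Hessian, put $\Gamma_\Psi f=\langle(\nabla^2\Psi)^{-1}\nabla f,\nabla f\rangle$. The Brascamp--Lieb inequality \cite{bl} states that
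\begin{equation}\label{BL}
\Var_m f\le m(\Gamma_\Psi f)
\end{equation}
for locally Lipschitz $f$, whenever $m$ is a probability measure on a convex domain with density $e^{-\Psi}$ times a log-concave function.

Now let both marginals be log-concave. Write $\Gamma=\Gamma_\varphi$ on $\XX$ and $\Gamma=\Gamma_\psi$ on $\YY$, and let $\varrho$ be the Riemannian distance of the corresponding Hessian. We call $f$ \emph{$\varrho$-Lipschitz} if $|f(z)-f(z')|\le\varrho(z,z')$. Equivalently, $f$ is locally Lipschitz and $\Gamma f\le1$ a.e.

\begin{lem}\label{lemgrad}
Let both marginals be log-concave, and let $N\ge1$.
\begin{enumerate}
\item[(a)] If $f$ is $\varrho$-Lipschitz, then $\Gamma(Pf)\le\gamma(f)\le P\Gamma f$. In particular $Pf$ is $\varrho$-Lipschitz.
\item[(b)] If $f$ is $\varrho$-Lipschitz and $|s|\le1$, then $P^Ne^{sf}\le\exp(sP^Nf+Ns^2)$.
\item[(c)] If $f$ is bounded or $\varrho$-Lipschitz, then $N\,\Gamma(P^Nf)\le P^N(f^2)-(P^Nf)^2$.
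\end{enumerate}
\end{lem}

\begin{proof}
Part (a) combines \eqref{CR} with \eqref{BL} for $m=P(z,\cdot)$.

Parts (b) and (c) follow the usual semigroup arguments \cite{bgl}. For bounded $\varrho$-Lipschitz $f$, put $\Lambda(s)=\log Pe^{sf}-sPf$. Applying \eqref{BL} to $e^{sf/2}$ gives
\[
\Lambda(s)\le2\Lambda(s/2)-\log(1-s^2/4)\le2\Lambda(s/2)+s^2/3 .
\]
Iterating, $\Lambda(s)\le s^2$. Truncation removes the boundedness assumption, and induction on $N$ gives (b).

The right side of (c) equals $\sum_{j<N}P^{N-1-j}\gamma(P^jf)$. By \eqref{CR} and repeated use of (a), each term is at least $P^{N-1-j}\Gamma(P^{j+1}f)\ge\Gamma(P^Nf)$.
\end{proof}

\subsection{Spectral gap estimates}
The first estimate determines $1-r^2$ up to a universal factor. It is proved in Appendix~\ref{apA}.

\begin{theo}\label{thgap}
Let both marginals be log-concave, and let $D^2$ be the supremum of $\Var_\mu f$ over $\varrho$-Lipschitz functions on $\XX$. With a universal constant $C$,
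\[
\max(1,D^2)\le\frac1{1-r^2}\le C(1+D^2),\qquad D^2\le12\sqrt{C_P(\mu)\Tr\Sigma_\eta}.
\]
\end{theo}

The second makes no shape assumption on $\mu$. It is proved in Appendix~\ref{apB}.

\begin{prop}\label{propone}
Suppose that $M(x):=\int e^{\delta\langle x,y\rangle}\eta(dy)$ is $\mu$-integrable for some $\delta>0$. Then $(1-r^2)^{-1}\le C(1+1/\delta)$, where $C$ depends only on $\eta$ and $\mu(M)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thC}]
Here $\varphi$ is finite on $\RR^d$ by \eqref{lower}, and $\nabla^2\psi$ is positive definite. Let $f_0$ be bounded on $\XX$, and put $f_j=P^jf_0$ and $v_j=\Var f_j$. Fix $x$ and $a\in\RR$, and set
\[
m=P(x,\cdot),\qquad\zeta=\nabla f_2(x)=\Cov_m(y,f_1),\qquad u(y)=af_1(y)+\beta\langle\zeta,y\rangle.
\]
For positive definite matrices $A,B$,
\[
\langle(A+B)^{-1}(\xi+\xi'),\xi+\xi'\rangle\le\langle A^{-1}\xi,\xi\rangle+\langle B^{-1}\xi',\xi'\rangle.
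\]
So \eqref{BL} with $\Psi=\psi+\beta|y|^2/2$, followed by \eqref{CR}, gives $\Var_mu\le a^2m(\gamma(f_0))+\beta|\zeta|^2$. On the other hand,
\[
\Var_mu\ge2\Cov_m(u,f_1)-\Var_mf_1=(2a-1)\gamma(f_1)(x)+2\beta|\zeta|^2 .
\]
Combine the two bounds, integrate in $x$, and apply the Poincar\'e inequality to $f_2$:
\[
(2a-1)(v_1-v_2)+\frac\beta{C_P(\mu)}v_2\le a^2(v_0-v_1).
\]
This extends to all $f_0\in L^2(\mu)$. Along approximate eigenfunctions of $P^2$ at $r^2$ we have $v_j\to r^{2j}$. The choice $a=r^2$ gives $\beta r^4/C_P(\mu)\le r^2(1-r^2)^2$, which is \eqref{gauss}.

For Gaussian marginals with covariances $s^2I$ and $\bar s^2I$, the bridge is a product of bivariate normal laws, whose maximal correlation is their correlation $r$. Their off-diagonal precision is $-r/((1-r^2)s\bar s)=-1/t$. This is equality in \eqref{gauss}.
\end{proof}

\section{Sinkhorn contraction properties}\label{s4}

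\subsection{Comparison with the linear semigroup}
The double Sinkhorn step is $g_{n+2}=Tg_n$, where $Tg=\log P(1/Pe^{-g})$. This map is monotone, commutes with adding constants, and satisfies $T0=0$. Jensen's inequality always gives
\begin{equation}\label{jensen}
g_{n+1}\ge-Pg_n,\qquad e^{-g_{n+1}}\le Pe^{g_n},\qquad e^{g_{n+2}}\le P^2e^{g_n}.
\end{equation}
Log-concavity removes the exponentials from the last inequality.

\begin{lem}\label{lemconc}
Let $\ow=-\langle x,y\rangle$ and let $\eta$ be log-concave. For $g\in L^1(\mu)$ and $s\in\,]0,1]$,
\[
T(sg)\ge s\,Tg\qquad\text{and}\qquad Tg\le P^2g .
\]
\end{lem}

\begin{proof}
By H\"older's inequality, $\psi_s(y)=\log\int e^{\langle x',y\rangle-\varphi(x')-sg(x')}\mu(dx')$ is jointly convex in $(s,y)$. Pr\'ekopa's theorem \cite{prekopa} says that marginals of log-concave functions are log-concave. Hence
\[
s\mapsto T(sg)(x)=\log\int e^{\langle x,y\rangle-\varphi(x)-\psi_s(y)-V(y)}dy
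\]
is concave. It vanishes at $0$, which gives the first claim.

For bounded $g$ its derivative at $0$ is $P^2g(x)$, which gives the second. If $g$ is only bounded above, use $Tg\le T(g\vee(-L))\le P^2(g\vee(-L))$ and let $L\to\infty$. In general $Pe^{-(g\wedge L)}\downarrow Pe^{-g}$, so $T(g\wedge L)\uparrow Tg$, while $T(g\wedge L)\le P^2g$.
\end{proof}

The next lemma holds for any cost. It is in the spirit of the dual gap estimates of \cite{gn}, but uses only variances under the target marginals.

\begin{lem}\label{lement}
If $k_n\le1/2$, then $J_{n+1}\le3\sqrt{k_n}\,(\sigma_n+\sigma_{n+1}+\sigma_{n+2})$.
\end{lem}

\begin{proof}
Put $\ell=h_n\wedge1$ and $\hat g=g_n\vee g_{n+2}=g_{n+2}-\log\ell$. Consider
\[
\mathcal R=\Pa_n\wedge\Pa_{n+1}=\ell\,\Pa_{n+1}=e^{-\hat g\oplus g_{n+1}}\PP .
\]
Its marginals are $\ell\mu_n$ and $(1-\xi)\mu_{n+1}$, where $\xi$ is the $\Pa_n$-conditional expectation of $(1-1/h_n)_+$ given the other coordinate. By Pinsker's inequality, its mass is $m=\mu_n(\ell)\ge1-\sqrt{k_n/2}\ge1/2$.

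Jensen's inequality gives $\int\log(d\mathcal R/d\PP)\,d\mathcal R\ge m\log m$, that is,
\[
\mu_n(\ell\hat g)+\mu_{n+1}((1-\xi)g_{n+1})\le-m\log m .
\]
It also gives $\mu_n(\hat g)\ge\mu_n(g_{n+2})-\log m$. With \eqref{rec} we obtain
\[
mJ_{n+1}\le\Cov_{\mu_{n+1}}(\xi,g_{n+1})-\Cov_{\mu_n}(\ell,\hat g).
\]
Now $k_n=\mu_n(h_n-1-\log h_n)$, and $h-1-\log h\ge(h-1)^2/(2(h\vee1))$. Hence
\[
\|1-\ell\|^2\le2k_n,\qquad\|\xi\|^2\le\mu_n\big(h_n(1-1/h_n)_+^2\big)\le2k_n .
\]
Since $\Var\hat g\le\sigma_n^2+\sigma_{n+2}^2$, the Cauchy--Schwarz inequality concludes the proof.
\end{proof}

For each parity of $n$ we now choose either $z_n=e^{g_n}-1$ or $z_n=g_n$. The second choice is allowed only if $\Ga_t$ holds and $\mu_{n+1}$ is log-concave. In all cases $g_n\le z_n$ and $z_{n+2}\le P^2z_n$, by \eqref{jensen} and Lemma~\ref{lemconc}. Thus, for even $N\ge2$,
\begin{equation}\label{sand}
-P^{N-1}z_{n+1}\le g_{n+N}\le z_{n+N}\le P^Nz_n .
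\end{equation}

\begin{prop}\label{propcomp}
Suppose that $r<1$ and that $z_m,z_{m+1}\in L^2$ for some $m$. Then \eqref{goal} holds. For a suitable normalization of $(\varphi,\psi)$, moreover, $\limsup_n(\|g_n\|\vee\|z_n\|)^{1/n}\le r$.
\end{prop}

\begin{proof}
Apply \eqref{sand} with $n=m$ and then with $n=m+1$. Along each parity, $|g_n|$ and $|z_n|$ are dominated by sequences converging in $L^2$. Hence $g_n^2$ and $z_n^2$ are uniformly integrable for $n\ge m+2$. Since $\sum k_n\le J_0$, Lemma~\ref{lement} gives $J_n\to0$.

The means $\mu_n(g_n)$ decrease along each parity, and their two limits add up to zero. Normalize $(\varphi,\psi)$ so that both limits vanish. Then $0\le\mu_n(g_n)\le J_n$.

By Pinsker's inequality, $g_n\oplus g_{n+1}\to0$ in $\PP$-probability. As $p>0$, the same holds in $\mu\otimes\eta$-probability, and then in $L^2(\mu\otimes\eta)$ by uniform integrability. So $\sigma_n\to0$, and
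\[
E_n:=\sup_{j\ge n}(\|g_j\|\vee\|z_j\|)\longrightarrow0 .
\]

The inequality $e^g-1-g\le g(e^g-1)$ shows that $0\le\mu_j(z_j)\le J_j+E_j^2$. For large $n$, Lemma~\ref{lement} gives $J_{n+1}\le9\sqrt{k_n}E_n$. Taking norms in \eqref{sand} at all indices $j\ge n+1$ yields
\[
E_{n+1+N}\le\big(18\sqrt{k_n}+2E_n+2r^{N-1}\big)E_n .
\]
The first two terms in the bracket tend to zero. Hence $\limsup E_n^{1/n}\le(2r^{N-1})^{1/(N+1)}$, and we let $N\to\infty$.

Finally, fix $\rho>r$. Since $k_n\le J_n$, the numbers $j_n=\rho^{-2n}J_n$ satisfy $j_{n+1}\le C\sqrt{j_n}$ for large $n$. They are therefore bounded.
\end{proof}

\subsection{Square integrable kernels}
\begin{proof}[Proof of Theorem~\ref{thA}]
By \eqref{lower}, $p\le Ce^{-\ow}$. So $P$ is Hilbert--Schmidt and $|Pf|\le C\Theta\|f\|$. If $r=1$, compactness gives centered functions $f,g$ of norm one with $f(x)=g(y)$ $\PP$-a.s. This is impossible because $p>0$.

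Again by \eqref{lower}, $e^{\phi_n}$ and $e^{\phi_n^\star}$ are at most $C\Theta$ for $n\ge2$. Thus $e^{\pm g_n}\le C\Theta\in L^2$, and Proposition~\ref{propcomp} applies with $z_n=e^{g_n}-1$. This proves \eqref{goal}.

Since $-g_{n+1}\le e^{-g_{n+1}}-1\le Pz_n$, we also get $\|e^{-g_n}-1\|\le C\rho^n$. The bounds $-Pz_n\le g_{n+1}\le P(e^{-g_n}-1)$ then give $|g_n|\le C\rho^n\Theta$, which controls $\log h_n=g_{n+2}-g_n$. Next,
\[
h_{n+1}-1=\int e^{-\ow-\phi_{n+1}\oplus\phi_n^\star}\,\big(e^{-g_{n+2}}-e^{-g_n}\big)\,d\mu_n ,
\]
and the kernel is at most $Ce^{-\ow}$. This proves \eqref{pointwise}. The last assertion is Proposition~\ref{propcex} below.
\end{proof}

\subsection{Log-concave marginals}
\begin{proof}[Proof of Theorem~\ref{thB}(ii)]
Theorem~\ref{thgap} and rescaling give \eqref{gap}. The gradients of $\varphi$ and $\psi$ are conditional means, so they are square integrable. By the Poincar\'e inequality, $g_0,g_1\in L^2$. Proposition~\ref{propcomp} with $z_n=g_n$ gives \eqref{goal}.

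For \eqref{nonasym}, note that the means of the two outer terms in \eqref{sand} differ by $J_n$. Subtracting their midpoint gives
\[
\sigma_{n+N}\le J_n/2+r^{N-1}(\sigma_n+\sigma_{n+1}).
\]
Put $\bar\sigma_n=\sup_{j\ge n}\sigma_j$. The cases $n=0$ and $n=1$ show that $\bar\sigma_0\le J_0+2\sigma_0+2\sigma_1$.

By \eqref{rec} and \eqref{dpi}, $k_n\le J_0/(\lfloor n/2\rfloor+1)\le1/324$ for $n\ge n_0$. Lemma~\ref{lement} then gives $J_{n+1}\le\bar\sigma_n/2$. Let $N$ be the least even integer with $N-1\ge3/(1-r)$. Then $r^{N-1}\le1/8$ and $N+1\le7/(1-r)$. For $n\ge n_0$,
\[
\bar\sigma_{n+1+N}\le J_{n+1}/2+\bar\sigma_n/4\le\bar\sigma_n/2 .
\]
Iterating this proves \eqref{nonasym}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thB}(i)]
Let $\eta$ be the log-concave marginal; the other case is the same with parities exchanged. Rescaling to $t=1$ replaces $\delta$ by $\delta t$ and leaves $\mu(M)$ unchanged. So Proposition~\ref{propone} gives the bound on $r$.

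Choose $z_n=g_n$ for odd $n$ and $z_n=e^{g_n}-1$ for even $n$. Lemma~\ref{lemone} in Appendix~\ref{apB} provides $\theta>0$ and $\epsilon\in\,]0,1[$ such that
\[
\mu(e^{\theta\varphi})<\infty\qquad\text{and}\qquad T(-\varphi)\ge-(1-\epsilon)\varphi-C .
\]
In particular $g_1\in L^2$. By Lemma~\ref{lemconc}, $T(-s\varphi)\ge-s(1-\epsilon)\varphi-C$ for $s\in\,]0,1]$. Since $g_1\ge-\varphi-C$, induction gives
\[
-(1-\epsilon)^j\varphi-C_j\le g_{2j+1}\le P^{2j}g_1 .
\]
For large $j$, both $g_{2j+1}$ and $e^{-g_{2j+1}}$ are therefore in $L^2$. So is $e^{g_{2j+2}}=Pe^{-g_{2j+1}}$, and Proposition~\ref{propcomp} applies.
\end{proof}

\section{Some illustrations}\label{s5}

\subsection{Linear-Gaussian models}
Take the Gaussian marginals of Theorem~\ref{thC}, and choose $\phi_0$ so that $g_0$ is a nonzero linear function. Then $g_{n+1}=-Pg_n+\gamma(g_n)/2$ is affine, and $J_n=\frac12(1-r^2)r^{2n}\sigma_0^2$. Hence the rate $r^2$ in \eqref{goal} is attained. Equality in \eqref{gauss} shows that the order $t$ of the gap cannot be improved.

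\subsection{Lacunary sub-Gaussian marginals}
For the quadratic cost, Theorem~\ref{thA} applies as soon as both centered marginals integrate $e^{|x|^2/t}$. This threshold is exact.

\begin{prop}\label{propcex}
There is a centered measure $\mu=\eta$ on $\RR$ with $\mu(e^{ax^2})<\infty$ for all $a<1$ and the following property. For $\Qa(x,dy)\propto e^{-(x-y)^2/2}\eta(dy)$ and infinitely many $n$,
\[
\|\pi_n-\mu\|_{\rm tv}\ge\exp\big(-9(\log n)^{4/3}\big).
\]
Here $e^{-\ow}=e^{xy}$ belongs to $L^q(\mu\otimes\eta)$ for every $q<2$.
\end{prop}

\begin{proof}
Let $x_k=2^{4^k}$ for $k\ge1$. Put mass $p_k=\exp(-x_k^2+x_k^{3/2})$ at each of $\pm x_k$, and the remaining mass at $0$. The integrability claims follow from $xy\le(x^2+y^2)/2$.

Take $\phi_0(y)=y^2/2$. Fix a large $k$, and write $a_n=e^{\phi_n(x_k)}$ and $\ell=\exp(x_k^{3/2})$. Then
\[
a_{n+1}=\frac\ell{a_n}+m_n,\qquad m_n=\sum_{z\ne x_k}\mu(\{z\})\,e^{zx_k-\phi_n(z)} .
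\]
By \eqref{lower} and $x_{j-1}=x_j^{1/4}$, we have $m_n\le M:=C\exp(x_k^{5/4})$. Also $\phi_n(0)\le C$ by \eqref{lower}, so the term $z=0$ gives $m_n\ge c$. These constants depend on neither $n$ nor $k$.

Since $a_{n+2}=m_{n+1}+a_n/(1+m_na_n/\ell)$, we get
\[
c-Ma_n^2/\ell\le a_{n+2}-a_n\le M .
\]
As $a_1\le1+M\le2M$, it follows that $a_n\le2nM$ for odd $n$.

Let $n$ be an odd integer nearest to $\ell^{1/3}$. For large $k$ we have $Ma_n^2/\ell\le c/2$, so $h_n(x_k)-1\ge c/(4nM)$. Therefore
\[
\|\pi_n-\mu\|_{\rm tv}\ge\frac{c\,p_k}{4nM}\ge e^{-2x_k^2}.
\]
Finally $x_k^2\sim(3\log n)^{4/3}$, and $2\cdot3^{4/3}<9$.
\end{proof}

\appendix

\section{Proof of Theorem~\ref{thgap}}\label{apA}

\subsection*{The bound on $D$ and the lower bound}
Let $f$ be $\varrho$-Lipschitz with median $0$. Put $b=|\nabla\varphi|$, so that $\|b\|^2\le\Tr\Sigma_\eta$. The Cauchy--Schwarz inequality along a segment gives
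\[
\varrho(x,x')^2\le\langle x-x',\nabla\varphi(x)-\nabla\varphi(x')\rangle .
\]
The set $F=\{f\le0,\ b\le2\|b\|\}$ has measure at least $1/4$. If $\Delta$ is the Euclidean distance to $F$, then $f_+^2\le\Delta\,(b+2\|b\|)$. Since $\Delta$ vanishes on $F$, we have $\|\Delta\|^2\le4\Var_\mu\Delta\le4C_P(\mu)$. Hence $\mu(f_+^2)\le6\sqrt{C_P(\mu)}\,\|b\|$. The same holds for $f_-$, which proves the bound on $D^2$.

The lower bound follows from $(1-r^2)\Var_\mu f\le\eta(\gamma(f))\le1$.

\subsection*{Sets far from the bulk}
Let $N$ be the least even integer above $1056D^2$. Put $S=P^{2N}$ and $R=\sqrt N/4$. The kernel $S$ is $\mu$-reversible, and $0\le S\le I$ on $L^2(\mu)$. By Lemma~\ref{lemgrad}(c),
\begin{equation}\label{smooth}
0\le u\le1,\quad\varrho(x,x')\le R\quad\Longrightarrow\quad|P^Nu(x)-P^Nu(x')|\le1/8 .
\end{equation}

\emph{Claim.} Let $\mu(B)\ge1/4$, and let $A\subset\XX$ be compact with $\varrho>R$ on $A\times B$. Then $\theta:=\|1_AS1_A\|\le\theta_0:=e^{-1/2048}$.

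\smallskip
We may assume $\theta>0$. Both $\varphi$ and the log-density of $\mu$ are bounded near $A$. Restrict the identity $\int p(x,y)\mu(dx)=1$ to a small ball around $x'\in A$ and apply Jensen's inequality. This shows that $p$ is bounded on $A\times\YY$. So $S$ has a bounded positive density on $A\times A$, and $1_AS1_A$ is Hilbert--Schmidt. It therefore has a bounded eigenfunction $u$, positive on $A$ and zero elsewhere, with $Su=\theta u$ at every point of $A$.

Put $s=1/(64\sqrt N)$ and
\[
f(x)=\inf_{z\in A}\big\{\varrho(x,z)-s^{-1}\log u(z)\big\}.
\]
This function is $\varrho$-Lipschitz, and $u\le e^{-sf}$. By Lemma~\ref{lemgrad}(b), $\theta u\le\exp(-s\,Sf+2Ns^2)$ on $A$. Thus $Sf\le-s^{-1}\log u+\kappa$ on $A$, where
\[
\kappa=s^{-1}\log(1/\theta)+2Ns .
\]
Since $Sf$ is $\varrho$-Lipschitz, it follows that
\begin{equation}\label{super}
Sf\le f+\kappa\quad\text{everywhere.}
\end{equation}

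Let $v=P^N\Gamma(P^Nf)$. Lemma~\ref{lemgrad} gives $\Gamma(Sf)\le v$ and $\mu(v)\le D^2/N$. Also $\|Sf-f\|\le D$. By Markov's inequality, the set where $v>1/8$ or $|Sf-f|>R/4$ has measure at most $264D^2/N<1/4$. Choose $x\in B$ outside this set. By \eqref{smooth}, $v\le1/4$ within distance $R$ of $x$.

Given $\epsilon>0$, choose $z\in A$ and a path from $x$ to $z$ that realize $f(x)$ up to $\epsilon$. The path is longer than $R$. Let $x'$ be its point at arclength $R$. Then $f(x')\le f(x)-R+\epsilon$. Along the path up to $x'$ we have $\Gamma(Sf)\le1/4$, so
\[
Sf(x')\ge Sf(x)-R/2\ge f(x)-3R/4 .
\]
Comparing with \eqref{super} and letting $\epsilon\to0$ gives $\kappa\ge R/4=\sqrt N/16$. Since $2Ns=\sqrt N/32$, we get $\log(1/\theta)\ge1/2048$. This proves the claim.

\subsection*{Conductance}
Let $\mu(E)\le1/2$ and $\Phi(E)=\mu(1_E\,S1_{E^c})$. Put
\[
B=\{S1_E\le2/3\},\qquad E'=E\cap\{S1_E>5/6\}.
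\]
Then $\mu(B)\ge1/4$ and $\mu(E\setminus E')\le6\Phi(E)$. By \eqref{smooth}, $\varrho>R$ on $E'\times B$. Applying the claim to compact subsets of $E'$ gives $\mu(1_{E'}S1_{E'})\le\theta_0\mu(E)$. Hence
\[
\mu(E)-\Phi(E)=\mu(1_ES1_E)\le\theta_0\mu(E)+12\Phi(E).
\]
So $\Phi(E)\ge h\mu(E)$ with $h=(1-\theta_0)/13$. Cheeger's inequality for reversible kernels \cite{ls} states that the spectral gap of $S$ is then at least $h^2/8$. Therefore $N(1-r^2)\ge1-r^{2N}\ge h^2/8$, and $N\le1056D^2+2$. \qed

\section{Models with one log-concave marginal}\label{apB}

We work under the hypotheses of Proposition~\ref{propone}. Since $\eta$ is centered, we can fix a closed ball $B\subset\YY$ centered at $0$. For $y\in\YY$, restrict the integral defining $M(x)$ to $(y+B)/2$. Convexity of $V$ and Jensen's inequality give
\begin{equation}\label{young}
\delta\langle x,y\rangle\le2\log M(x)+V(y)+C .
\end{equation}

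\begin{lem}\label{lemone}
There are $\theta>0$, $\epsilon\in\,]0,1[$ and $C$ such that $\mu(e^{\theta\varphi})<\infty$ and $T(-\varphi)\ge-(1-\epsilon)\varphi-C$.
\end{lem}

\begin{proof}
Since $\eta(e^{V/2})<\infty$, \eqref{young} and the Cauchy--Schwarz inequality give $\PP(e^{\delta\langle x,y\rangle/4})<\infty$. By \eqref{lower}, $e^{\varphi(x)}\le Ce^{\langle x,y\rangle}/p(x,y)$, and $\PP(1/p)=1$. A second use of Cauchy--Schwarz gives $\mu(e^{\theta\varphi})<\infty$ for $\theta=\min(\delta/8,1/2)$.

Let $K=1+1/\theta$ and $\Lambda(y)=\log\int e^{\langle x,y\rangle}\mu(dx)$. H\"older's inequality gives $\Lambda(y/K)\le\psi(y)/K+C$, and convexity gives $V(y/K)\le V(y)/K+C$. With $F(y)=\langle x,y\rangle-\psi(y)-V(y)$, it follows that
\[
\varphi(x)+T(-\varphi)(x)=\log\int e^{\langle x,y\rangle-\Lambda(y)-V(y)}dy\ge I-C,\qquad I:=\log\int e^{F(y)/K}dy .
\]
The function $F$ is concave, and $\psi+V$ is bounded on $B$. Integrating over $(y+B)/2$ gives $I\ge F(y)/(2K)-C$, with $C$ independent of $x$ and $y$. Hence
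\[
\varphi(x)=\log\int e^{F(y)}dy\le(1-1/K)\sup F+I\le(2K-1)I+C .
\]
Take $\epsilon=1/(2K-1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propone}]
Constants now depend only on $\eta$ and $\mu(M)$. Put $K=1+1/\delta$ and $\Psi=\psi+\sqrt{1+|y|^2}$. We will show that
\begin{equation}\label{wp}
\Var_\eta f\le CK\,\eta(\Gamma_\Psi f)
\end{equation}
for bounded smooth $f$. This suffices. Indeed, for $f=Pg$, \eqref{CR} gives $\Gamma_\Psi f\le\gamma(g)$. So $\Var Pg\le CK(\Var g-\Var Pg)$, and $r^2\le CK/(1+CK)$.

\emph{Step 1: a radial gradient bound.} Let $L=\log PM$, so that $\eta(e^L)=\mu(M)$. Integrating \eqref{young} against $P(z,dx)$ gives
\[
\delta\langle y,\nabla\psi(z)\rangle\le2L(z)+V(y)+C\qquad(y,z\in\YY).
\]
For $\epsilon\in\,]0,1]$ and $b\in B$, put $z=(1-\epsilon)y$ and $z_b=z+\epsilon(y+b)/2$. Since $\nabla\psi$ is monotone,
\[
\delta\langle y+b,\nabla\psi(z)\rangle\le\delta\langle y+b,\nabla\psi(z_b)\rangle\le4L(z_b)+V(y)+C .
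\]
The point $z_b$ is a convex combination of $y$ and $b$, so $V(z_b)\le V(y)_++C$. Therefore $\int_Be^{L(z_b)}db\le C\epsilon^{-d}e^{V(y)_+}$. Average over $b$, apply Jensen's inequality, and use $|y|\le C(1+V(y)_+)$. This gives
\begin{equation}\label{radial}
\langle y,\nabla\Psi((1-\epsilon)y)\rangle\le CK\big(1+V(y)_++\log(1/\epsilon)\big).
\end{equation}

\emph{Step 2: the central ball.} Integrating \eqref{radial} in $\epsilon$ gives $\Psi-\Psi(0)\le CK$ on $B$. By convexity, $|\Psi-\Psi(0)|\le CK$ on $B$ and $|\nabla\Psi|\le CK$ on $B/2$. Apply \eqref{BL} to the measure proportional to $e^{-\Psi/K}1_B$. For some constant $\bar f$,
\begin{equation}\label{ball}
\int_B(f-\bar f)^2dy\le CK\int_B\Gamma_\Psi f\,dy .
\end{equation}

\emph{Step 3: the rays.} Let $R$ be the radius of $B$. Fix a unit vector $e$ and $\tau_0\in[R/4,R/2]$. Regard $f,V,\Psi$ as functions of $\tau$ along $\{\tau e\in\YY:\tau\ge\tau_0\}$, and put $m(\tau)=\tau^{d-1}e^{-V(\tau)}$. Since $V$ is convex and grows at least linearly,
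\[
m(s)\le Ce^{-c(s-\tau)}m(\tau)\qquad(s\ge\tau\ge\tau_0),
\]
uniformly in $e$. Also $V(s)_+/s\le V'(s)+C$. So \eqref{radial} gives, for $s>\tau$,
\[
\Psi'(\tau)-\Psi'(\tau_0)\le CK\Big(C+V'(s)+\log_+\frac1{s-\tau}\Big).
\]
Multiply by $m(s)$ and integrate over $s>\tau$. Since $V'm=-m'+(d-1)m/s$, the result is
\[
(\Psi'(\tau)-\Psi'(\tau_0))\int_{s>\tau}m\le CK\,m(\tau).
\]
Consequently
\[
H:=\sup_\tau\Big(\int_{s>\tau}m\Big)\Big(\int_{\tau_0}^\tau\frac{\Psi''}m\Big)\le CK .
\]
Muckenhoupt's form of Hardy's inequality \cite{muck} states that
\[
\int(f-f(\tau_0))^2m\le4H\int\frac{(f')^2}{\Psi''}\,m,
\]
and $(f')^2/\Psi''\le\Gamma_\Psi f$. Average over $\tau_0$ and integrate over $e$. This yields
\[
\eta\big((f-\bar f)^2\big)\le CK\,\eta(\Gamma_\Psi f)+C\int_B(f-\bar f)^2dy .
\]
Together with \eqref{ball}, this proves \eqref{wp}.
\end{proof}

\end{document}
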